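\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\MP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{Linearly related sets of minors and polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $t\geq 2$ and over any field, we classify all sets of $t$-minors of a generic matrix which generate a linearly related ideal. In particular, an arbitrary collection of cells is linearly related if and only if it is a rectangle with at most two bars attached along adjacent sides. We also count the nonlinear minimal relations of all simple polyominoes, and of the $t$-minors of all one-sided ladders.
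\end{abstract}

\maketitle

\section*{Introduction}

An ideal generated in one degree is linearly related if its first syzygy module is generated by linear relations. The ideal of all $t$-minors of a matrix $X$ of indeterminates has this property, by theorems of Sharpe \cite{Sh} for $t=2$ and of Kurano \cite{K} in general. One may ask which subsets of the $t$-minors share it. Ene, Herzog and Hibi \cite{EHH} studied this question for the inner $2$-minors of a convex polyomino. Their main theorem characterizes the linearly related ones by the absence of Koszul relation pairs, and by a list of shapes. Greif and McCullough \cite{GM} corrected the list and extended the classification to toric ideals of bipartite graphs: for a graph of minimum degree at least two, the bipartite complement must be a tree of diameter at most three, up to isolated vertices. The answer is also known for the $2$-minors attached to a pair of graphs, by Saeedi Madani and Kiani \cite{SK}, and for sets of maximal minors, by Herzog, Kiani and Saeedi Madani \cite{HKS}. The arguments of \cite{EHH} and \cite{GM} need a toric ideal. They do not apply to polyominoes with holes, whose ideals need not be prime, or to minors of size $t\geq 3$.

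The main result of this paper, Theorem~\ref{main}, answers the question for every set of $t$-minors. Such a set is linearly related if and only if it consists of all $t$-minors of a submatrix which avoid a hook, and for this it suffices that the Koszul relations follow from the linear ones. The classification of all linearly related collections of cells, with no assumption of convexity or connectedness, is Corollary~\ref{cells}. The first section collects what we need on determinantal ideals, and the second contains the proof. There we derive an exchange property from the Koszul relations and show that it forces the minors to be those of a one-sided ladder. For these ladders Theorem~\ref{ladder} gives the multidegrees of all nonlinear minimal relations. No computer calculation is used.

In the third section we describe the Koszul relation pairs of every convex, and more generally every simple, polyomino. This yields the value of the Betti number $\beta_{14}$ whose vanishing is the subject of \cite{EHH} and \cite{GM}; see Theorem~\ref{pairs}. We do not count the nonlinear relations of polyominoes with holes, nor, for $t\geq3$, those of shapes other than one-sided ladders. The last section treats the higher syzygies (Theorem~\ref{linear}).

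\section{Sets of minors and polyominoes}

Fix a field $K$ and an integer $t\geq 2$. Let $X=(x_{ij})$ be an $m\times n$-matrix of indeterminates, $S=K[X]$, and $\mm$ the graded maximal ideal of $S$. The minor with row set $A$ and column set $B$ is denoted by $[A|B]$, and $A\times B$ is its {\em support}. We write $A-i+k$ for $(A\setminus\{i\})\cup\{k\}$. For a nonempty set $\MM$ of $t$-minors, $I_\MM$ is the ideal generated by $\MM$. For $G\subset[m]\times[n]$, let $\MM(G)$ be the set of $t$-minors with support in $G$, and $I_t(G)$ the ideal they generate.

A set $H$ of positions is a {\em hook} if it is empty, or has an element $(a,b)$, called a {\em center}, such that every element of $H$ lies in row $a$ or in column $b$. We call $\MM$ a {\em hook set} if $\MM=\MM((A\times B)\setminus H)$ for some $A\subset [m]$, $B\subset[n]$ and some hook $H\subset A\times B$. Positions are ordered componentwise, and $G$ is a {\em one-sided ladder} if $p\leq q\in G$ implies $p\in G$. After a permutation of rows and columns, $(A\times B)\setminus H$ is a one-sided ladder, with $H$ contained in the last row and the last column of $A\times B$.

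A {\em cell} is an interval $[p,p+(1,1)]$. Let $\MP$ be a finite nonempty collection of cells, with vertex set $V(\MP)\subset[m]\times[n]$. Following Qureshi \cite{Q}, an interval is {\em inner} if all its cells belong to $\MP$. A $t$-minor is {\em inner} if its support lies in an inner interval, and $I_\MP$ is the ideal of inner $2$-minors. A {\em polyomino} is a collection of cells which is connected through edges. It is {\em simple} if it has no holes, and {\em convex} if its rows and columns of cells have no gaps. For convex polyominoes one has $I_\MP=I_2(V(\MP))$, which is the ideal of \cite{EHH}.

All these ideals are homogeneous for the $\mathbb Z^m\times\mathbb Z^n$-grading by rows and columns. The total degree of a multidegree $h$ is denoted by $|h|$, so that variables have total degree one. The next lemma replaces the induced subpolyominoes of \cite{EHH}.

\begin{Lemma}\label{restrict}
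Let $\MM'=\MM\cap\MM(A\times B)$. If $h$ involves only rows of $A$ and columns of $B$, then $\beta_{ih}(I_{\MM'})=\beta_{ih}(I_\MM)$. In particular, $\beta_{ij}(I_{\MM'})\leq\beta_{ij}(I_\MM)$ for all $i,j$.
\end{Lemma}

\begin{proof}
The two ideals agree in all such multidegrees, and hence so do their Koszul complexes on the variables. The resolution of $I_{\MM'}$ has no other shifts, because this ideal is extended from the polynomial ring of the submatrix.
\end{proof}

We use three classical facts.

\begin{Theorem}\label{known}
{\em (a) \cite{Sh,K}} The ideal of all $t$-minors of $X$ is linearly related.

{\em (b) \cite{N,St}} The $t$-minors of $X$ form a Gr\"obner basis for a monomial order which selects their main diagonals.

{\em (c)} The ideal $I_t([a]\times[n])\cap I_t([m]\times[b])$ is generated by the minors of $X$, of any size, which have at least $t$ rows in $[a]$ and at least $t$ columns in $[b]$.
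\end{Theorem}

Part (c) is a case of \cite[(5.2)]{BV}: in an algebra with straightening law, two poset ideals $\Omega,\Psi$ satisfy $(\Omega)\cap(\Psi)=(\Omega\cap\Psi)$. Indeed, the minors with at least $t$ rows in $[a]$ form an ideal in the poset of all minors and generate $I_t([a]\times[n])$, and likewise for columns.

For $p=(a,b)$ we set $J_p=I_t([a]\times[b])$. A standard argument with initial ideals gives the following.

\begin{Lemma}\label{distributive}
For any positions $p_1,\ldots,p_s,q$ one has
$(\sum_iJ_{p_i})\cap J_q=\sum_i(J_{p_i}\cap J_q)$.
\end{Lemma}

\begin{proof}
A sum of ideals $J_p$ equals $I_t(G)$ for a one-sided ladder $G$. Let $0\neq f\in I_t(G)$ involve only variables from $G$. By Theorem~\ref{known}(b), $\ini(f)$ is divisible by the main diagonal of a $t$-minor. The last position of this diagonal lies in $G$, so the minor belongs to $\MM(G)$. Thus $\MM(G)$ is a Gr\"obner basis, and taking initial ideals commutes with sums of the $J_p$.

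If $U,U'$ are two such sums, a comparison of Hilbert functions now gives $\ini(U\cap U')=\ini(U)\cap\ini(U')$. Since intersections of monomial ideals distribute over sums, the left side of the assertion has initial ideal $\sum_i\ini(J_{p_i}\cap J_q)$. This is contained in the initial ideal of the right side. As the right side is contained in the left side, they are equal.
\end{proof}

\section{The first syzygy module of a set of minors}

The $t$-minors are linearly independent, so $\MM$ generates $I_\MM$ minimally. Let $\Syz_1(I_\MM)$ be the kernel of $\bigoplus_{f\in\MM}Se_f\to I_\MM$, $e_f\mapsto f$, and let $L$ be its submodule generated by the relations with linear coefficients. Thus $I_\MM$ is linearly related if and only if $L=\Syz_1(I_\MM)$. The {\em Koszul relation} of $f,g\in\MM$ is $\kappa(f,g)=ge_f-fe_g$.

\begin{Theorem}\label{main}
Let $t\geq 2$ and let $\MM$ be any nonempty set of $t$-minors of $X$. Then the following are equivalent:
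\begin{enumerate}
\item[{\em (a)}] $I_\MM$ is linearly related;
\item[{\em (b)}] $\kappa(f,g)\in L$ for all $f,g\in\MM$;
\item[{\em (c)}] $\MM$ is a hook set.
\end{enumerate}
\end{Theorem}

Condition (b) is Vermeire's condition $(K_t)$; see \cite{V}. For $t=2$, one has $\kappa(f,g)\notin L$ exactly when $\kappa(f,g)$ is a minimal relation, in which case $f,g$ is called a {\em Koszul relation pair} in \cite{EHH}. The theorem shows that a linearly related $I_\MM$ is a ladder determinantal ideal. Hence it is prime \cite{N} and Cohen--Macaulay \cite{HT}.

\begin{Corollary}\label{cells}
Let $\MP$ be a collection of cells in which every cell lies in a square of $(t-1)\times(t-1)$ cells of $\MP$; for $t=2$ this is no restriction. The ideal of inner $t$-minors of $\MP$ is linearly related if and only if, up to translations and reflections, $\MP$ consists of the cells of three intervals
\[
[(1,1),(m-1,n-1)],\quad [(i_1,n-1),(i_2,n)],\quad [(m-1,j_1),(m,j_2)],
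\]
where $m,n\geq3$, $1\leq i_1\leq i_2<m$ and $1\leq j_1\leq j_2<n$.
\end{Corollary}

The shape is drawn in Figure~\ref{shape}. A bar is absent when $i_1=i_2$ or $j_1=j_2$.

\begin{figure}[hbt]
\begin{tikzpicture}[scale=0.45]
\fill[gray!20] (0,0) rectangle (7,5);
\fill[gray!20] (1,5) rectangle (5,6);
\fill[gray!20] (7,1) rectangle (8,4);
\draw (0,0) grid (7,5);
\draw (1,5) grid (5,6);
\draw (7,1) grid (8,4);
\end{tikzpicture}
\caption{A rectangle with two bars}\label{shape}
\end{figure}

We begin with the consequences of condition (b). Call $A\times B$ {\em full} if $|A|,|B|\geq t$ and $\MM(A\times B)\subset\MM$. For $f\in\MM$, let $N(f)$ be the set of positions $(k,l)$ such that $x_{kl}$ occurs in the coefficient of $e_f$ in some linear relation. The coefficient of $e_f$ in an element of $L$ lies in the ideal generated by these variables. Therefore,
\begin{equation}\label{meet}
\kappa(f,g)\in L,\ f\neq g\ \Longrightarrow\ \text{every term of $g$ has a position in $N(f)$.}
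\end{equation}

\begin{Lemma}\label{coefficients}
Let $f=[A|B]\in\MM$ and $(k,l)\in N(f)$.
\begin{enumerate}
\item[{\em (a)}] $(k,l)\notin A\times B$.
\item[{\em (b)}] If $l\in B$, then $(A+k)\times B$ is full. If $k\in A$, then $A\times(B+l)$ is full.
\item[{\em (c)}] If $k\notin A$ and $l\notin B$, then for each bijection $\sigma\colon A\to B$ there is $i\in A$ with $[A-i+k\,|\,B-\sigma(i)+l]\in\MM$.
\end{enumerate}
\end{Lemma}

\begin{proof}
There is a multihomogeneous linear relation in which $e_f$ has coefficient $x_{kl}$. For any bijection $\sigma\colon A\to B$, the monomial $x_{kl}\prod_{i\in A}x_{i\sigma(i)}$ must cancel. So it is a variable times a term of some $g\in\MM$ with $g\neq f$. This variable is not $x_{kl}$. Hence it is some $x_{i\sigma(i)}$, and
\[
g=[A-i+k\,|\,B-\sigma(i)+l],\qquad k\notin A-i,\quad l\notin B-\sigma(i).
\]
This proves (c). If $(k,l)\in A\times B$, then $i=k$ and $\sigma(i)=l$, which gives the contradiction $g=f$. If $l\in B$, then $i=\sigma^{-1}(l)$, and this runs through all of $A$ as $\sigma$ varies. The case $k\in A$ is symmetric.
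\end{proof}

\begin{Lemma}\label{exchange}
Assume condition {\em (b)} of Theorem~\ref{main}, and let $f=[A|B]$ and $g=[A'|B']$ be distinct elements of $\MM$. Then $(A+k)\times B$ is full for some $k\in A'\setminus A$, or $A\times(B+l)$ is full for some $l\in B'\setminus B$.
\end{Lemma}

\begin{proof}
By (\ref{meet}) there is $(k,l)\in N(f)\cap(A'\times B')$. If $k\in A$ or $l\in B$, we are done by Lemma~\ref{coefficients}(a),(b). This covers the cases $A=A'$ and $B=B'$, so we already know:
\begin{itemize}
\item[$(*)$] a submatrix of size $(t+1)\times t$ or $t\times(t+1)$ which contains two minors of $\MM$ is full.
\end{itemize}
Now let $k\notin A$ and $l\notin B$, and let $D$ be the set of all $(i,j)\in A\times B$ with $[A-i+k\,|\,B-j+l]\in\MM$. By Lemma~\ref{coefficients}(c), $D$ meets the graph of every bijection $A\to B$. Since $t\geq2$, each such graph is disjoint from another one. So $D$ is contained in none of them, and thus has two elements in one row or in one column. Say they lie in row $i$. By $(*)$, $(A-i+k)\times(B+l)$ is full. Hence $[A-i+k\,|\,B]\in\MM$, and $(A+k)\times B$ is full, again by $(*)$.
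\end{proof}

\begin{Proposition}\label{structure}
Assume condition {\em (b)} of Theorem~\ref{main}. Let $G$ be the union of the supports of the minors in $\MM$, and delete from $X$ the rows and columns which do not meet $G$. Then $\MM=\MM(G)$. After a permutation of rows and columns, $G$ is a one-sided ladder containing the first $t$ rows and the first $t$ columns, and the complement of $G$ is a hook.
\end{Proposition}

\begin{proof}
{\em Step 1. For each $t$-set $B$ of columns there is a set $R(B)$ of rows, empty or of size at least $t$, such that $[A|B]\in\MM$ if and only if $A\subset R(B)$.} (Compare the theorem of \cite{HKS} on maximal minors.)

We may assume that $B$ occurs in $\MM$. Let $R$ be maximal such that $R\times B$ is full, and suppose that $[A'|B]\in\MM$ with $A'\not\subset R$. Choose a $t$-set $A$ with $A'\cap R\subset A\subset R$. Lemma~\ref{exchange} gives $k\in A'\setminus A$ such that $(A+k)\times B$ is full, and $k\notin R$. Call a $(t-1)$-subset $T$ of $R$ good if $[T+k\,|\,B]\in\MM$. The $(t-1)$-subsets of $A$ are good. If $T$ is good and $a\in R\setminus T$, then $(T+a+k)\times B$ is full by $(*)$, so all $(t-1)$-subsets of $T+a$ are good. Exchanging one element at a time, we find that every $T$ is good. Thus $(R+k)\times B$ is full, a contradiction.

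By symmetry there are sets $C(A)$ of columns such that $[A|B]\in\MM$ if and only if $B\subset C(A)$.

{\em Step 2. If $[A|B],[A'|B']\in\MM$, then $[A|B']\in\MM$ or $[A'|B]\in\MM$.}

Take a counterexample with $|A\setminus A'|+|B\setminus B'|$ minimal. By Lemma~\ref{exchange} and symmetry we may assume that some $k\in A'\setminus A$ lies in $R(B)$. Since $A\subset R(B)$ and $A'\not\subset R(B)$, the set $A'\setminus A$ has a second element. So $|A\setminus A'|\geq2$. Choose $i\in A\setminus R(B')$, and then $i'\in A\setminus A'$ with $i'\neq i$. The set $A''=A-i'+k$ lies in $R(B)$, but not in $R(B')$, as it contains $i$. Hence $[A''|B]$, $[A'|B']$ is a smaller counterexample, a contradiction.

It follows that the sets $R(B)$ are totally ordered by inclusion, and so are the sets $C(A)$.

{\em Step 3. The ladder.} Fix a row $i$, and let $G_i=\{j:(i,j)\in G\}$. This is the union of all $B$ with $i\in R(B)$. Let $R(B_0)$ be the smallest of the sets $R(B)$ which contain $i$, and choose a $t$-set $A_0$ with $i\in A_0\subset R(B_0)$. Then
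\[
i\in R(B)\iff A_0\subset R(B)\iff B\subset C(A_0).
\]
Thus $G_i=C(A_0)$, and $i\in R(B)$ if and only if $B\subset G_i$. This proves $\MM=\MM(G)$. The sets $G_i$ are totally ordered, so a permutation of rows and columns turns $G$ into a one-sided ladder. Its last row and its last column have at least $t$ elements each. Hence it contains the first $t$ columns and the first $t$ rows.

{\em Step 4. The hook.} It remains to show that $(m-1,n-1)\in G$. Suppose not. Then $m,n\geq t+2$, and $\{m-1,m\}\times\{n-1,n\}$ does not meet $G$. Consider the minors
\[
f=[1,\ldots,t-2,m-1,m\,|\,1,\ldots,t],\quad g=[1,\ldots,t\,|\,1,\ldots,t-2,n-1,n]
\]
of $\MM$, and the term $x_{11}\cdots x_{t-2,t-2}\,x_{t-1,n-1}x_{tn}$ of $g$. Its first $t-2$ positions are not in $N(f)$, by Lemma~\ref{coefficients}(a). If one of the last two were in $N(f)$, then by Lemma~\ref{coefficients}(c) some minor of $\MM$ would involve one of the last two rows and one of the last two columns. There is no such minor. This contradicts (\ref{meet}).
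\end{proof}

For the converse we determine the nonlinear relations of an arbitrary one-sided ladder $G$. For a minor $\delta$ of $X$ with rows $a_1<\cdots<a_{t+k}$ and columns $b_1<\cdots<b_{t+k}$, put
\[
p_r=p_r(\delta)=(a_{t+r},b_{t+k-r}),\qquad r=0,\ldots,k.
\]
We call $\delta$ {\em critical} if $2\leq k\leq t$, if $p_0,p_k\in G$, and if $p_1,\ldots,p_{k-1}\notin G$.

\begin{Theorem}\label{ladder}
Let $G$ be a one-sided ladder and let $|h|\geq t+2$. Then $\beta_{1h}(I_t(G))=1$ if $h$ is the multidegree of a critical minor, and $\beta_{1h}(I_t(G))=0$ otherwise. In particular, for $j\geq t+2$ and over any field, $\beta_{1j}(I_t(G))$ is the number of critical $j$-minors.
\end{Theorem}

\begin{proof}
Let $Z$ be the kernel of the summation map $\bigoplus_{p\in G}J_p\,\varepsilon_p\to I_t(G)$, which is surjective. By Theorem~\ref{known}(a), $\Tor_0(J_p,K)$ and $\Tor_1(J_p,K)$ vanish in degree $h$. Hence
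\[
\Tor_1(I_t(G),K)_h\cong (Z/\mm Z)_h.
\]
By Lemma~\ref{distributive} and induction on the number of nonzero components of an element, $Z$ is the sum of the modules $(J_p\cap J_q)(\varepsilon_p-\varepsilon_q)$ with $p\neq q$. If $p$ and $q$ are comparable, $J_p\cap J_q$ is generated by $t$-minors. If $p=(a,b)$ and $q=(a',b')$ with $a<a'$ and $b>b'$, we apply Theorem~\ref{known}(c) to the submatrix $[a']\times[b]$. It shows that $J_p\cap J_q$ is generated by the minors $\delta$, of any size $t+k$, with $p_0(\delta)\leq p$ and $p_k(\delta)\leq q$. We call the resulting generators $\delta(\varepsilon_p-\varepsilon_q)$ of $Z$, in both cases, standard.

Thus $(Z/\mm Z)_h=0$ unless $h$ is the multidegree of a minor $\delta$ of size $t+k$, with $k\geq2$ and $p_0,p_k\in G$. By Lemma~\ref{restrict} we may then assume that $\delta=\det X$, so that $p_r=(t+r,t+k-r)$. Every maximal minor of the first $t+r$ rows has at least $t$ columns in $[t+k-r]$. Therefore Laplace expansion gives $\delta\in\mm J_{p_r}$ for all $r$. In particular, $\delta(\varepsilon_p-\varepsilon_{p_r})\in\mm Z$ whenever $p_r\leq p\in G$. So $(Z/\mm Z)_h$ is spanned by the class of
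\[
z=\delta(\varepsilon_{p_0}-\varepsilon_{p_k}).
\]

{\em Case 1: $p_r\in G$ for some $0<r<k$.} The ideal $J_{p_0}\cap J_{p_r}$ is generated by minors avoiding the last row, and $J_{p_r}\cap J_{p_k}$ by minors avoiding the last column. These have smaller degree than $\delta$. Hence $z=\delta(\varepsilon_{p_0}-\varepsilon_{p_r})+\delta(\varepsilon_{p_r}-\varepsilon_{p_k})\in\mm Z$.

{\em Case 2: $k>t$.} Write $\delta$ as a polynomial in the variables $x_{ij}$ with $i,j>t$. These do not occur in the generators of $J_{p_0}$ and $J_{p_k}$, so all coefficients lie in $J_{p_0}\cap J_{p_k}$. The constant coefficient is zero, since a term of $\delta$ has at most $2t<t+k$ variables in the first $t$ rows and columns. Again $z\in\mm Z$.

{\em Case 3: $\delta$ is critical.} Consider the following monomial of $\delta$:
\[
w=\prod_{i=1}^{t-k}x_{ii}\prod_{i=1}^kx_{t-k+i,\,t+i}\;x_{t+i,\,t-k+i}.
\]
Suppose that $q\in G$ and that some element of $J_q$ has a monomial dividing $w$. Then $q=(t+i,t+j)$ with $i,j\geq0$, and $[t+i]\times[t+j]$ contains at least $t$ variables of $w$. It contains exactly $t-k+i+j$ of them, so $i+j\geq k$. If $i,j\geq1$, then $q\geq p_r$ for $r=\min\{i,k-1\}$, which is impossible since $p_r\notin G$. Hence $q$ is $p_0$ or $p_k$.

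Now let $\delta'(\varepsilon_p-\varepsilon_q)$ be a standard generator such that a term of $\delta'$ divides $w$. Then $\{p,q\}=\{p_0,p_k\}$, so $\delta'$ involves all of the first $t$ rows and columns. Each variable of $w$ lies in one of these, and $w$ has only one variable in each row and column. So the term is $\pm w$, and $\delta'=\delta$. Consequently $w$ occurs in no component of an element of $\mm Z$. Thus $z\notin\mm Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (a) implies (b), and (b) implies (c) by Proposition~\ref{structure}. Assume (c). We may suppose that $\MM=\MM(G)$, where $G$ is a one-sided ladder containing $[m-1]\times[n-1]$. For a minor of size $t+k$ with $k\geq2$, the position $p_1$ lies neither in the last row nor in the last column, so $p_1\in G$. Hence no minor is critical, and (a) follows from Theorem~\ref{ladder}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cells}]
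Let $\MM$ be the set of inner $t$-minors. If $\MP$ has the given shape, then the complement of $V(\MP)$ in $[m]\times[n]$ is a hook. Every minor of $\MM(V(\MP))$ has its support in $[m-1]\times[n-1]$, in $[i_1,i_2]\times[n]$ or in $[m]\times[j_1,j_2]$, and so it is inner. Thus $\MM$ is a hook set.

Conversely, let $I_\MM$ be linearly related. Proposition~\ref{structure} applies, with $G=V(\MP)$ by the assumption on $\MP$. Let $\emptyset\neq A\times B\subset G$ with $|A|,|B|\leq2$. By adding complete rows and columns of $G$ we can enlarge $A\times B$ to the support of a minor of $\MM$. So $A\times B$ lies in an inner interval. Therefore all rows and columns of $G$ are segments, and $\MP$ consists of all cells whose vertices lie in $G$. Since $G$ has a complete row and a complete column, the rows and columns which meet $G$ are consecutive. We may take them to be $[m]$ and $[n]$.

If the hook $H=([m]\times[n])\setminus G$ is empty, then $\MP$ is a rectangle. Otherwise $m,n\geq 3$. Let $(a,b)$ be a center of $H$, and suppose that $1<b<n$. For each $(i,b)\in H$, one of $(i,1),(i,n)$ lies in $H$, which forces $i=a$. So $H$ lies in row $a$, and $(a,1)$ or $(a,n)$ is also a center. Arguing in the same way for $a$, we find a center which is a corner, say $(m,n)$. Then $G$ is the union of $[m-1]\times[n-1]$, a segment of row $m$ and a segment of column $n$, neither containing $(m,n)$. This is the asserted shape.
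\end{proof}

\section{Koszul relation pairs of polyominoes}

In this section $t=2$. We view $G\subset[m]\times[n]$ as a bipartite graph on the rows and columns, and call it {\em chordal bipartite} if every cycle of length at least six has a chord. In this case $I_2(G)$ is the toric ideal of $G$ and has a quadratic Gr\"obner basis \cite{OH}. If $\MP$ is a convex polyomino, then $G=V(\MP)$ is chordal bipartite \cite{EHH}. More generally, let $\MP$ be simple. Then $I_\MP=I_2(G)$ for a chordal bipartite graph $G$, whose rows and columns are the maximal horizontal and vertical edge intervals of $\MP$ and whose elements are the vertices of $\MP$ \cite{QSS}. Thus the next theorem applies to all simple polyominoes. It refines the obstructions found in \cite{EHH} and \cite{GM}.

\begin{Theorem}\label{pairs}
Let $G\subset[m]\times[n]$ and $\MM=\MM(G)$.

{\em (a)} Two minors $f=[A|B]$ and $g=[A'|B']$ of $\MM$ form a Koszul relation pair if and only if one of the following holds:
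\begin{enumerate}
\item[{\em (i)}] neither $A\times B'$ nor $A'\times B$ is contained in $G$;
\item[{\em (ii)}] $A\times B'$ or $A'\times B$ is disjoint from $G$.
\end{enumerate}

{\em (b)} Let $G$ be chordal bipartite and $|h|\geq4$. Then $\beta_{1h}(I_2(G))=1$ if $h=\deg fg$ for such a pair, and $\beta_{1h}(I_2(G))=0$ otherwise. A basis of the linear relations, together with the Koszul relation of one such pair for each of these $h$, generates $\Syz_1(I_2(G))$ minimally.
\end{Theorem}

We first show how to move between pairs of the same multidegree. In the following lemma and its proof, rows and columns are taken in the order written, and $e_{-f}=-e_f$.

\begin{Lemma}\label{swap}
Let $a,b,c,d$ be distinct columns, and suppose that $[A|ab]$, $[A|ac]$, $[A'|bd]$ and $[A'|cd]$ have support in $G$. Then
\[
\kappa([A|ab],[A'|cd])\equiv\kappa([A|ac],[A'|bd])\pmod L.
\]
The same holds with rows and columns interchanged.
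\end{Lemma}

\begin{proof}
The submatrix $E=(A\cup A')\times\{b,c\}$ lies in $G$. Let $A=\{i,j\}$ and $A'=\{k,k'\}$. For $u\in A'$ there is the linear relation
\[
x_{uc}[ij|ab]-x_{ub}[ij|ac]=x_{ia}[ju|bc]-x_{ja}[iu|bc].
\]
So $y_u=x_{uc}e_{[A|ab]}-x_{ub}e_{[A|ac]}$ is congruent modulo $L$ to a combination of the $e_f$ with $f\in\MM(E)$. The same is then true for
\[
[A'|cd]\,e_{[A|ab]}-[A'|bd]\,e_{[A|ac]}=x_{k'd}\,y_k-x_{kd}\,y_{k'},
\]
and by symmetry for $[A|ac]\,e_{[A'|bd]}-[A|ab]\,e_{[A'|cd]}$. The sum of these two elements is the difference of the two Koszul relations. Hence this difference is congruent to a relation of $\MM(E)$, which lies in $L$ by Theorem~\ref{known}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
(a) Assume (i), and choose $(i,l)\in A\times B'$ and $(k,j)\in A'\times B$ outside $G$. Then $i\notin A'$, $k\notin A$, $j\notin B'$ and $l\notin B$. Map the rows $i,k$ to $1,3$, the columns $j,l$ to $1,3$, and all other rows and columns to $2$. This defines a homomorphism from $S$ to the polynomial ring of a generic $3\times3$-matrix. No position of $G$ goes to $(1,3)$ or $(3,1)$. So every minor of $\MM$ goes to $0$, to $\pm[12|12]$ or to $\pm[23|23]$, and relations of $\MM$ go to relations of these two minors. As the two minors have no linear relation, $L$ goes to zero. But $\kappa(f,g)$ goes to their Koszul relation, up to sign. Hence $\kappa(f,g)\notin L$.

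Assume (ii), say $(A\times B')\cap G=\emptyset$. Then $A\cap A'=B\cap B'=\emptyset$. By Lemma~\ref{coefficients}(c), a position of $N(f)$ in $A'\times B'$ would give a minor of $\MM$ whose support meets $A\times B'$. So there is none, and $\kappa(f,g)\notin L$ by (\ref{meet}).

If (i) and (ii) both fail, we may assume that $A'\times B\subset G$ and that $A\times B'$ meets $G$. Put $E=(A\cup A')\times(B\cup B')$ and $D=(A\setminus A')\times(B'\setminus B)$, so that $E\setminus D\subset G$. If $D$ lies in one row or in one column, let $H=D$. Otherwise $D=A\times B'$, and we obtain $H$ from $D$ by removing one element of $G$. In both cases $H$ is a hook and $f,g\in\MM(E\setminus H)\subset\MM$. So $\kappa(f,g)\in L$ by Theorem~\ref{main}.

(b) The relations of a Gr\"obner basis are generated by lifts of the relations between pairs of its initial monomials. For a quadratic Gr\"obner basis the lift is linear if the two monomials have a common variable, and can be taken to be the Koszul relation otherwise. Thus $\Syz_1(I_2(G))$ is generated by $L$ and the Koszul relations; see \cite{Ma} for this fact for all Koszul algebras. It remains to prove that two Koszul relation pairs $f,g$ and $f',g'$ of the same multidegree $h$ satisfy $\kappa(f,g)\equiv\pm\kappa(f',g')$ modulo $L$.

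If $f,g$ satisfies (ii), the four monomials of $fg$ are the only ones of multidegree $h$ in the variables from $G$. They are then also the four monomials of $f'g'$, and so $\{f',g'\}=\{f,g\}$.

Let $f,g$ satisfy (i), with $i,j,k,l$ as above. Up to sign, $f=[iu|jv]$ and $g=[ku'|lv']$, where $u=u'$ or $v=v'$ is allowed. Each of $i,k,j,l$ occurs once in $h$. Say that $f'$ involves row $i$. Then $g'$ involves column $l$. Moreover, row $k$ and column $j$ belong to different members of the pair. Hence either $f',g'$ arises from $f,g$ by interchanging $u$ with $u'$, or $v$ with $v'$, or both, or neither, or else
\begin{equation}\label{other}
f'=[ik|vv'],\qquad g'=[uu'|jl].
\end{equation}
A single interchange is covered by Lemma~\ref{swap}. In the two remaining nontrivial cases we have $u\neq u'$ and $v\neq v'$, and $G$ contains $(i,v')$, $(k,v)$, $(u',j)$ and $(u,l)$. If $(u,v')\notin G$, then the rows $i,u,k$ and the columns $l,v',j$ form a $6$-cycle without a chord. So $(u,v')\in G$, and similarly $(u',v)\in G$. Thus $G$ contains all of this $4\times4$-submatrix except $(i,l)$ and $(k,j)$. By (a), the pair (\ref{other}) is then not a Koszul relation pair. The double interchange is handled by two applications of Lemma~\ref{swap}.
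\end{proof}

For example, let $\MP$ arise from a rectangle with $m\times n$ vertices, $m,n\geq4$, by removing two opposite corner cells. Only (i) occurs, and $h$ is determined by the multisets $\{u,u'\}$ and $\{v,v'\}$ of interior rows and columns. Hence $\beta_{14}(I_\MP)=\binom{m-1}{2}\binom{n-1}{2}$.

\section{Sets of minors with linear resolution}

We return to arbitrary $t\geq2$. The last theorem extends results for convex polyominoes \cite{EHH}, for bipartite graphs \cite{GM} and for maximal minors \cite{HKS}. For $t=2$, part (b) should also be compared with Javadekar's work \cite{J} on the Golod property.

\begin{Theorem}\label{linear}
Let $\MM$ be a nonempty set of $t$-minors of $X$.

{\em (a)} If the first and second syzygies of $I_\MM$ are linear, then $\MM=\MM(A\times B)$ for some $A,B$. The converse holds in characteristic zero.

{\em (b)} The following are equivalent: $I_\MM$ has a linear resolution; its first, second and third syzygies are linear; $\MM=\MM(A\times B)$ with $|A|=t$ or $|B|=t$.
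\end{Theorem}

\begin{proof}
(a) Let $G$ be as in Proposition~\ref{structure}, and suppose that $(m,n)\notin G$. We show that $\beta_{2,2t+1}(I_\MM)\neq0$, which is a contradiction since $2t+1>t+2$. By Lemma~\ref{restrict}, applied to the rows $1,\ldots,t,m$ and the columns $1,\ldots,t,n$, we may assume that $m=n=t+1$. Then $I_\MM=J+J'$ with $J=J_{(t,t+1)}$ and $J'=J_{(t+1,t)}$. By Theorem~\ref{known}(c), $J\cap J'$ is generated by the regular sequence $[1,\ldots,t\,|\,1,\ldots,t]$, $\det X$. In degree $2t+1$, the middle term of the exact sequence
\[
\Tor_2(I_\MM,K)\to\Tor_1(J\cap J',K)\to\Tor_1(J,K)\oplus\Tor_1(J',K)
\]
is therefore nonzero, while the right term vanishes. This proves the claim. Conversely, in characteristic zero the first nonlinear syzygies in Lascoux's resolution \cite{L} of $I_t(A\times B)$ are third syzygies.

(b) Suppose that the first three syzygy modules are linear. By (a), $\MM=\MM(A\times B)$. The ideal of $t$-minors of a generic $(t+1)\times(t+1)$-matrix has $\beta_{3,2t+2}=1$ by \cite{GN}, and $2t+2>t+3$. So Lemma~\ref{restrict} gives $|A|=t$ or $|B|=t$. In that case the Eagon--Northcott complex \cite{EN} is a linear resolution of $I_\MM$.
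\end{proof}

In characteristic three the converse in (a) can fail, by Hashimoto's example \cite{H}.

\end{document}
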